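\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gA}{\mathbf{A}}
\newcommand{\gC}{\mathbf{C}}
\newcommand{\gE}{\mathbf{E}}
\newcommand{\gJ}{\mathbf{J}}
\newcommand{\gK}{\mathbf{K}}
\newcommand{\gM}{\mathbf{M}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pp}{\mathbin{\square}}
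\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\hocolim}{\operatorname*{hocolim}}

\title{Canonical resolutions and cells, without linearising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Randal-Williams' description of the canonical resolution from the free $E_2$-algebra on a point to free $E_k$-algebras on arbitrary spaces, by an elementary argument which also reproves Damiolini's theorem. We then show, with no injectivity or cancellation hypothesis, that the spaces of destabilisations of a graded $E_k$-algebra are highly connected if and only if they are eventually non-empty and the splitting complexes are highly connected. The comparison holds in homotopy as well as in homology, and comes with sharp estimates.
\end{abstract}

\maketitle

\section{Introduction}

Two kinds of connectivity hypothesis are used to prove homological stability for an $\bN$-graded $E_2$-algebra $\gR$ in spaces. The first, axiomatised by Randal-Williams--Wahl \cite{RWW} and Krannich \cite{Kr}, depends on a stabilising element $\sigma\in\gR(1)$ and concerns the \emph{spaces of destabilisations}, the fibres of Krannich's canonical resolution. The second, used by Galatius--Kupers--Randal-Williams \cite{GKRW}, concerns the \emph{splitting complexes}, which control the cells of $\gR$.

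Randal-Williams connected the two. His main theorem \cite[Theorem 3.1]{RW} identifies the cofibre of the canonical resolution of a module over the free $E_2$-algebra on $\sigma$ with its derived indecomposables, using Damiolini's theorem \cite{Dam} that a certain arc complex is contractible. From it he obtains a comparison of the \emph{homological} connectivities of the two families of spaces \cite[Proposition 7.1]{RW}. That comparison is for subadditive ranges, and for $\gR$ coming from a groupoid with one isomorphism class in each rank and injective stabilisation maps. Earlier, Hepworth \cite[Theorem 13.2]{Hep} had proved one implication for families of groups with spherical splitting complexes. See \cite[Section 2]{MPPRW} for a recent use of both hypotheses.

Our first main result, Theorem \ref{thm:res}, replaces $E_2$ by any $E_k$ and $\sigma$ by any graded space $X$ of stabilising objects. For a module $\gM$ over $\gA=\gE_k(X)$ we construct a canonical resolution, agreeing with Krannich's in his case, and identify it with $\gM\otimes_\gA\gA_{>0}\to\gM$. Its connectivity is therefore equivalent to a vanishing line for module cells, in spaces. The proof comes down to the fact that a non-empty configuration has a point which is visible from the right, and Damiolini's theorem is a consequence. In Theorem \ref{thm:cells} we deduce the corresponding statement for $E_k$-algebra cells in spaces.

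Our second main result, Theorem \ref{thm:equiv}, determines exactly when the first kind of hypothesis holds. For $k\geq2$ and $X$ of bounded rank, \emph{the connectivity of the spaces of destabilisations diverges (or grows linearly) if and only if these spaces are eventually non-empty and the connectivity of the splitting complexes diverges (or grows linearly).} In particular, apart from the evident condition on $\pi_0$, the hypothesis does not depend on the choice of stabilising objects. No injectivity, cancellation or subadditivity is assumed.

The comparison is quantitative. For instance, suppose that the splitting complexes in rank $n$ are $(n-3)$-connected, that $X$ lies in ranks $\leq N+2$, and that every object of rank $>N$ can be destabilised. Then the spaces of destabilisations are $(q-1)$-connected in ranks
\[n>N+q(N+2).\]
In Theorem \ref{thm:sharp} we show that this is optimal for every $N$ and $q$, and find the optimal estimates in both directions for more general ranges.

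Several ideas are borrowed. The shape of Theorem \ref{thm:res} is predicted by the formula for bar constructions of free $E_k$-algebras \cite[Section 13]{GKRW}, and Hill--Lawson \cite{HL} give a related description of tensor products over free algebras as pushouts. The estimates of Section \ref{sec:split} are modelled on bounds for Koszul homology in commutative algebra \cite{ACI,BCR}.

\section{Recollections}

\subsection{Graded spaces and connectivity}

We work with $\bN$-graded spaces under Day convolution $\otimes$, and call the grading \emph{rank}. Fibres, colimits and relative tensor products of spaces are derived. Algebras are unital. An algebra $\gR$ is \emph{reduced} if $\gR(0)\simeq *$, and $\gR_{>0}$ denotes its part of positive rank.

For a map of spaces $\phi:Y\to Z$, let $c(\phi)\in\bN\cup\{\infty\}$ be the supremum of those $d$ for which all fibres of $\phi$ are $(d-2)$-connected. Thus $c(\phi)\geq d$ if and only if, up to equivalence, $Z$ is obtained from $Y$ by attaching cells of dimension $\geq d$. This is the \emph{homotopical} meaning of $c$. For the \emph{homological} meaning, fix a commutative ring $\Bbbk\neq0$ and ask instead that the fibres have $\widetilde H_i(-;\Bbbk)=0$ for $i\leq d-2$. By the Serre spectral sequence, this says that $H_i(Z,Y;\mathcal L)=0$ for $i<d$ and all local systems $\mathcal L$ of $\Bbbk$-modules. \emph{Unless we say otherwise, every statement holds for both meanings.} Both have the following standard properties.
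\begin{enumerate}[(C1)]
\item The maps with $c\geq d$ are closed under composition, base change, cobase change, and colimits of arrows.
\item $c(\psi)\geq\min\{c(\psi\phi),\,c(\phi)+1\}$.
\item The pushout product satisfies $c(\phi\pp\psi)\geq c(\phi)+c(\psi)$, as its fibres are joins.
\end{enumerate}
For a map of graded spaces, $c(\phi)$ is a function of the rank. We write
\[(f*g)(n)=\min_{a+b=n}\bigl(f(a)+g(b)\bigr),\qquad
\hull f(n)=\min_{\substack{n_1+\dots+n_b=n\\ n_i\geq1}}\ \sum_i f(n_i).\]
On positive integers, $\hull f$ is the largest subadditive function below $f$.

\subsection{Module cells}

For a right module $\gM$ over a reduced algebra $\gR$, let $\epsilon_\gM:\gM\otimes_\gR\gR_{>0}\to\gM$ be the action map. Its cofibre is the object $Q^\gR_\bL(\gM)$ of derived indecomposables \cite[Corollary 9.17]{GKRW}. An $(n,d)$-cell is a cell of rank $n$ and dimension $d$.

\begin{lem}\label{lem:mod}\mbox{}
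\begin{enumerate}[(i)]
\item For any map $\phi$ of left $\gR$-modules, $c(\gM\otimes_\gR\phi)\geq c(\epsilon_\gM)*c(\phi)$.
\item $\gM$ is equivalent to a cellular $\gR$-module having $(n,d)$-cells only for $d\geq f(n)$ if and only if $c(\epsilon_\gM)\geq f$ homotopically.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\gM^{(-1)}=\emptyset$, and let $\gM^{(n)}$ be the pushout of
\[\gM^{(n-1)}\longleftarrow \gM^{(n-1)}(n)\otimes\gR\lra\gM(n)\otimes\gR.\]
Then $\gM^{(n)}\to\gM$ is an equivalence in ranks $\leq n$. For a free module generated in rank $m$, the map $\epsilon$ is an equivalence outside rank $m$. Hence $\epsilon_{\gM^{(n-1)}}$ is an equivalence in rank $n$. Since $(\gM\otimes_\gR\gR_{>0})(n)$ involves $\gM$ only in ranks $<n$, the map $\gM^{(n-1)}(n)\to\gM(n)$ is identified with $\epsilon_\gM(n)$.

It follows that $\gM\otimes_\gR\phi$ is a composition of cobase changes of the maps $\epsilon_\gM(n)\pp\phi$, which proves (i). If $c(\epsilon_\gM)\geq f$ then relative CW structures on the $\epsilon_\gM(n)$ give the cells in (ii). For the converse, run the proof of (i) with the given cells and with $\phi:\gR_{>0}\to\gR$, which is an equivalence outside rank $0$.
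\end{proof}

The \emph{splitting complexes} of $\gR$ are the fibres of $\epsilon_{\gR_{>0}}$, and we write
\[s_\gR=c(\gR_{>0}\otimes_\gR\gR_{>0}\to\gR_{>0}).\]

\subsection{Algebra cells}\label{sec:algcells}

Throughout, $X$ is a graded space with $X(0)=\emptyset$, and $\gE_k(X)$ is the free unital $E_k$-algebra on it. Given a reduced $E_k$-algebra $\gR$ and a map $X\to\gR$, put $\gR^{(0)}=\gE_k(X)$ and let $\gR^{(n)}$ be the pushout of $E_k$-algebras
\[\gR^{(n-1)}\longleftarrow\gE_k(\gR^{(n-1)}(n))\lra\gE_k(\gR(n)).\]
An attachment in rank $n\geq1$ does not affect lower ranks, and in rank $n$ is a pushout of spaces. So $\gR^{(n)}\to\gR$ is an equivalence in ranks $\leq n$. For $n\geq1$ put
\[e^X_\gR(n)=c(\gR^{(n-1)}(n)\to\gR(n)),\qquad e_\gR=e^\emptyset_\gR.\]
If an algebra is built from $\gE_k(X)$ by attachments in ranks $\leq n$, then maps out of it under $\gE_k(X)$ only see ranks $\leq n$ of the target. Thus $\gR^{(n)}$ is the unique such algebra mapping to $\gR$ by an equivalence in ranks $\leq n$. This has two consequences. Firstly, $e^X_\gR\geq f$ homotopically if and only if $\gR$ can be built from $\gE_k(X)$ using $E_k$-algebra $(n,d)$-cells with $n\geq1$ and $d\geq f(n)$. Secondly, $e^X_\gR(n)=e_\gR(n)$ if $X$ lies in ranks $<n$.

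Suppose that $\gR\simeq B\mathsf G$ for a groupoid as in \cite[Section 7]{RW}, and that $k=2$. Passing to fibres over $\gR$ and using \cite[Proposition 17.14]{GKRW}, the space $|Z^{E_1}_\bullet(x)|$ is the double suspension of our splitting complex, and $|Z^{E_2}_{\bullet,\bullet}(x)|$ is the triple suspension of the fibre of $\gR^{(n-1)}(n)\to\gR(n)$. Those spaces therefore measure the homological versions of $s_\gR$ and $e_\gR$.

\subsection{Configuration spaces}

For a Hausdorff space $P$, let $\gC(P;X)$ be the space of pairs consisting of a \emph{width} $t\geq0$ and a finite configuration in $(0,t)\times P$ with labels in $X$. It is graded by the sum of the ranks of the labels, and is a reduced monoid under concatenation. For $1\leq k\leq\infty$, taking centres of cubes identifies the underlying algebra of $\gE_k(X)$ with $\gC(\bR^{k-1};X)$.

We write $\gS$ for the free $E_2$-algebra on a point $\sigma$ of rank $1$, so that $\gS(n)$ classifies the braid group $\beta_n$. For a finite set $U$, we write $F_U(P)$ for the space of injections $U\to P$.

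\section{The canonical resolution and visible points}

Let $\gA=\gC(P;X)$. Call a point $(\lambda,p)$ of a configuration \emph{visible} if the configuration has no other point $(\lambda',p)$ with $\lambda'\geq\lambda$. As $P$ is Hausdorff, this is an open condition.

\begin{defn}
For a finite set $U$, let $K_U$ be the space of elements of $\gA$ together with an injection of $U$ into the set of visible points; the points in its image are \emph{marked}. This is a left $\gA$-module, contravariant for injections of finite sets, with $K_\emptyset=\gA$. For a right $\gA$-module $\gM$ put $R_U(\gM)=\gM\otimes_\gA K_U$. The \emph{canonical resolution} of $\gM$ is
\[|R_\bullet(\gM)|:=\hocolim_{U\neq\emptyset}R_U(\gM)\lra\gM,\]
and its fibre $W(m)$ over $m\in\gM$ is the \emph{space of destabilisations} of $m$.
\end{defn}

\begin{thm}\label{thm:res}
For any $P$, $X$ and $\gM$ we have $R_U(\gM)\simeq\gM\times F_U(P)\times X^U$, and there is a natural equivalence
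\[|R_\bullet(\gM)|\simeq\gM\otimes_\gA\gA_{>0}\]
over $\gM$. In particular the cofibre of the canonical resolution is $Q^\gA_\bL(\gM)$. For $f:\bN\to\bN$, the module $\gM$ admits a cell structure with $(n,d)$-cells only for $d\geq f(n)$ if and only if $W(m)$ is $(f(n)-2)$-connected for all $n$ and all $m\in\gM(n)$.
\end{thm}

For later use we allow some extra labels in the main step. Let $Y$ be another graded space in positive ranks, and regard $\gA'=\gC(P;X\sqcup Y)$ as a right $\gA$-module. Let $K'_U$ be the space of elements of $\gA'$ with an injection of $U$ into the visible $X$-labelled points.

\begin{lem}\label{lem:visible}\mbox{}
\begin{enumerate}[(i)]
\item As left $\gA'$-modules, $K'_U\simeq\gA'\times F_U(P)\times X^U$.
\item The map $|R_\bullet(\gA')|\to\gA'$ is an equivalence onto the open subspace of those configurations in which some $X$-labelled point is visible.
\end{enumerate}
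\end{lem}

\begin{proof}
Define a module map $\iota:\gA'\times F_U(P)\times X^U\to K'_U$ by appending on the right a configuration of width $1$ with its points in $\{\tfrac12\}\times P$, all marked. Define $\pi$ in the other direction by deleting the marked points and recording their labels and $P$-coordinates; these coordinates are distinct, by visibility. Then $\pi\iota$ only increases the width, so is homotopic to the identity. A homotopy from the identity to $\iota\pi$ increases the width linearly from $t$ to $t+1$, while moving each marked point linearly to first coordinate $t+\tfrac12$. No collision occurs, and the marked points stay visible, because each moves along an empty ray. This proves (i).

By (i) for $\gA$ and for $\gA'$, concatenation $R_U(\gA')\to K'_U$ is an equivalence, natural in $U$. Restrict to configurations of $p$ points, and pull back to the covering space on which the points are numbered. For $V\subset\{1,\dots,p\}$, let $O_V=\bigcap_{i\in V}O_{\{i\}}$ be the open subset on which the points numbered by $V$ are visible and $X$-labelled. The pullback of $K'_U$ is $\coprod_j O_{j(U)}$, where $j$ runs over the injections $U\to\{1,\dots,p\}$. The category of non-empty sets with such an injection is equivalent to the poset of non-empty subsets $V$. So our map pulls back to the map from $\hocolim_{V\neq\emptyset}O_V$. For any open cover, the homotopy colimit of the finite intersections is weakly equivalent to the union \cite[Section 2]{DI}, and (ii) follows.
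\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Take $Y=\emptyset$. The first claim follows from Lemma \ref{lem:visible} (i). In a non-empty configuration a point with maximal first coordinate is visible, so by Lemma \ref{lem:visible} (ii) the map of left modules $\hocolim_{U\neq\emptyset}K_U\to\gA_{>0}$ is an equivalence. Apply $\gM\otimes_\gA-$, which commutes with colimits, and then Lemma \ref{lem:mod} (ii).
\end{proof}

\begin{cor}\label{cor:free}
Over configurations of $p\geq1$ points, the map $\gA_{>0}\otimes_\gA\gA_{>0}\to\gA_{>0}$ has $c\geq p-1$. Hence $s_\gA(n)+1\geq n/r$ if $X$ lies in ranks $\leq r$. Moreover $s_\gS(n)=n-1$ for $n\geq1$.
\end{cor}

\begin{proof}
The map is $|R_\bullet(\gA_{>0})|\to|R_\bullet(\gA)|$, and $R_U(\gA_{>0})$ is the part of $K_U$ in which some point is unmarked. After numbering the points, it becomes the inclusion of the homotopy colimit of the $O_V$ over proper non-empty $V$ into that over all non-empty $V$. This is a cobase change of $O_{\{1,\dots,p\}}\times(\partial\Delta^{p-1}\subset\Delta^{p-1})$. For $\gS$ we have $O_{\{1,\dots,n\}}\simeq\Sigma_n$, so the cofibre of the original map in rank $n$ is $S^{n-1}$.
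\end{proof}

When $P=\bR$ the marked points are ordered by height, either upwards or downwards. Fixing one direction, $K_\bullet$ is left Kan extended from the semi-simplicial module whose $p$-simplices $K^<_p\subset K_{\{0,\dots,p\}}$ are the order-preserving markings. So in this case $|R_\bullet(\gM)|$ is the realisation of a semi-simplicial space with $p$-simplices equivalent to $\gM\times X^{p+1}$.

\begin{prop}
For $\gA=\gS$ the canonical resolution agrees with Krannich's.
\end{prop}

\begin{proof}
Krannich's resolution, in the form given in \cite[Section 2.3]{RW}, is also obtained by applying $\gM\otimes_\gS-$ to its value on $\gS$ \cite[proof of Theorem 3.1]{RW}. So we must compare two semi-simplicial objects in the $\infty$-category of left $\gS$-modules over $\gS$. In both, the $p$-simplices are free on a point lying over $\sigma^{p+1}$. The space of maps from the $p$th such module to the $q$th is a fibre of $\gS(p-q)\to\gS(p+1)$, which is the discrete set $\beta_{p+1}/\beta_{p-q}$ if $p\geq q$ and is empty otherwise. It therefore suffices to compare the face maps up to homotopy.

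As generator of $K_p^<$ take $p+1$ marked points on a slanted segment, numbered from left to right, and join it to $\sigma^{p+1}$ by making the segment horizontal. After unmarking the $i$th point, we reach $\sigma$ times the previous generator by sliding that point horizontally to the far left and adjusting heights. It passes the points $0,\dots,i-1$ all on the same side, which is determined by the direction we fixed. For one of the two directions this is the braid taking the $i$th strand to the first position in front of the others, which defines Krannich's $i$th face map.
\end{proof}

Thus Theorem \ref{thm:res} contains \cite[Theorem 3.1]{RW}. For $\gM=\gA=\gS$ it says that $W(\sigma^n)$ is contractible for $n\geq1$. This space is an arc complex \cite[Section 5.6.2]{RWW}, and we have reproved Damiolini's theorem.

\begin{rem}
For $k=\infty$ the spaces $F_U(\bR^\infty)$ are contractible. If $\gM$ classifies a symmetric monoidal groupoid and $X$ is a point, the fibre of $R_U(\gM)\to\gM$ is the space of ways to split off a $U$-indexed family of copies of $X$. Suppose that these spaces are discrete, and that such a family has distinct members and is determined by them. Then $W$ is the simplicial complex of \cite[Definition 2.8]{RWW}, and Theorem \ref{thm:res} gives the interpretation of it proposed in \cite[Remark 5.3]{RW}.
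\end{rem}

\section{Algebra cells without linearising}

Let $2\leq k\leq\infty$, let $\gR$ be a reduced $E_k$-algebra with a map $X\to\gR$, and put $\gA=\gE_k(X)$. By Theorem \ref{thm:res}, the connectivity of the spaces of destabilisations of $\gR$ is measured by
\[w_\gR=c(\gR\otimes_\gA\gA_{>0}\to\gR).\]
In this section inequalities between functions refer to positive ranks.

\begin{thm}\label{thm:cells}
Let $f:\bN_{>0}\to[0,\infty]$ be subadditive.
\begin{enumerate}[(i)]
\item Suppose that $f(n)\leq k-1$ whenever $X(n)\neq\emptyset$. Then $w_\gR\geq f$ if and only if $e^X_\gR\geq f$.
\item $s_\gR+1\geq f$ if and only if $e_\gR+1\geq f$.
\end{enumerate}
\end{thm}

For example, the spaces of destabilisations for $\sigma\in\gR(1)$ are $\lfloor\frac{n-3}2\rfloor$-connected in each rank $n\geq1$ if and only if $\gR$ can be built from $\gS$, in spaces, using $E_2$-cells with $d\geq n/2$. Part (ii) is an unstable form of the transfer of vanishing lines in \cite[Section 14]{GKRW}.

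\begin{proof}
Write $D(\gR)\to\gR$ for the map from $\gR\otimes_\gA\gA_{>0}$ in case (i). In case (ii) write it for the map from $\gR_{>0}\otimes_\gR\gR_{>0}$, and take $X=\emptyset$.

We first prove ``if'', using the usual filtration of a cell attachment. Work in simplicial sets, with the singular complex of the non-unital little $k$-cubes operad. By Section \ref{sec:algcells} we may suppose that $\gR_{>0}$ is obtained from the free algebra on $X$ by strict attachments along inclusions $i_m:Y_m\subset Z_m$ in ranks $m=1,2,\dots$, with $c(i_m)=e^X_\gR(m)$. In each simplicial degree it is then free on $X\sqcup\coprod_m(Z_m\setminus Y_m)$. Make $\gA$ and $\gR$ into strict monoids by adjoining a width parameter and a unit \cite[Section 12.2.1]{GKRW}, and let $D(\gR)$ be the diagonal of the two-sided bar construction.

The \emph{type} of a simplex of $\gR$ or $D(\gR)$ is the multiset containing one copy of $m$ for each occurrence in it of a generator from $Z_m\setminus Y_m$. Order types by comparing the multiplicities of the largest integer at which they differ. Only finitely many types occur in each rank, and $D(\gR)\to\gR$ preserves type. A simplicial operator either keeps a generator in $Z_m\setminus Y_m$ or sends it into $\gR^{(m-1)}$, so it does not increase type. We obtain compatible filtrations of $\gR$ and $D(\gR)$.

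Fix a type $\mu=\{m_1,\dots,m_b\}$, and let $\Sigma_\mu\leq\Sigma_b$ be the stabiliser of $(m_1,\dots,m_b)$. Put $\gA'=\gE_k(X\sqcup\{1,\dots,b\})$, and let $\phi_b:\Phi'_b\to\Phi_b$ be the part of $D(\gA')\to\gA'$ in which each of the labels $1,\dots,b$ occurs exactly once. Substitution gives a map
\[\Phi_b\times_{\Sigma_\mu}(Z_{m_1}\times\dots\times Z_{m_b})\lra\gR.\]
It sends the simplices with no coordinate in a $Y_{m_i}$ bijectively to those of type $\mu$, and the others to simplices of smaller type. The same holds for $\Phi'_b$ and $D(\gR)$, and $\Sigma_\mu$ acts freely on $\Phi_b$ and $\Phi'_b$. Hence, in each rank, $D(\gR)\to\gR$ is a finite composition of cobase changes of the maps
\begin{equation}\label{eq:layer}
(\phi_b\pp i_{m_1}\pp\cdots\pp i_{m_b})_{h\Sigma_\mu}.
\end{equation}

In case (ii), Corollary \ref{cor:free} gives $c(\phi_b)\geq b-1$. So in rank $n$ the map \eqref{eq:layer} has $c+1\geq\sum_i(e_\gR(m_i)+1)\geq f(n)$, as required.

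In case (i), consider the part of $\Phi_b$ with $a$ points labelled in $X$. By Theorem \ref{thm:res} and Lemma \ref{lem:visible} (ii), after numbering these points $\phi_b$ becomes the product of $X^a$ with the inclusion of the open set $O\subset F_{\{1,\dots,a+b\}}(\bR^k)$ on which one of the first $a$ points is visible. Outside $O$, each of the first $a$ points has the same coordinate in $\bR^{k-1}$ as one of the last $b$, namely the rightmost point on its horizontal line. So the complement of $O$ lies in a finite union of linear subspaces of codimension $(k-1)a$, and general position gives $c\geq(k-1)a$. (For $k=\infty$ take the union over finite $k$, and read $\infty\cdot0=0$.) If the $a$ labels have ranks $r_1,\dots,r_a$, the corresponding part of \eqref{eq:layer} lies in rank $n=\sum r_j+\sum m_i$ and has
\[c\geq(k-1)a+\sum_i e^X_\gR(m_i)\geq\sum_jf(r_j)+\sum_if(m_i)\geq f(n).\]

For ``only if'', suppose by induction that the required bound on $e^X_\gR$ holds in ranks $<n$. Then $\gR'=\gR^{(n-1)}$ satisfies it in all ranks, so the implication just proved applies to $\gR'$. Since $D(\gR)(n)$ only involves $\gR$ in ranks $<n$, its map to $\gR(n)$ factors as
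\[D(\gR)(n)\simeq D(\gR')(n)\lra\gR'(n)\lra\gR(n).\]
Now (C2) gives the bound in rank $n$.
\end{proof}

\section{Destabilisations and splittings in general}\label{sec:split}

We keep the setting of the last section. Call $X$ \emph{cofinal} if there is an $N$ such that every element of $\pi_0\gR$ of rank $>N$ is divisible by an element of $\pi_0X$. Equivalently, $w_\gR(n)\geq1$ for $n>N$. Say that a function $g$ \emph{grows linearly} if $\liminf g(n)/n>0$.

\begin{thm}\label{thm:equiv}
Let $\gR$ be a reduced $E_k$-algebra with $2\leq k\leq\infty$, and let $X\to\gR$ be a map from a graded space in ranks $1,\dots,r$. The following are equivalent:
\begin{enumerate}[(i)]
\item $w_\gR$ diverges;
\item $X$ is cofinal and $s_\gR$ diverges;
\item $X$ is cofinal and $e_\gR$ diverges.
\end{enumerate}
If these hold, then for any right $\gR$-module $\gM$ the function $c(|R_\bullet(\gM)|\to\gM)$ diverges if and only if $c(\gM\otimes_\gR\gR_{>0}\to\gM)$ does. All of this remains true with ``diverges'' replaced by ``grows linearly''.
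\end{thm}

It follows from two estimates, for which $\gA$ need not be free.

\begin{thm}\label{thm:est}
Let $\gA\to\gR$ be a map of reduced $E_2$-algebras, and put $w=c(\gR\otimes_\gA\gA_{>0}\to\gR)$.
\begin{enumerate}[(i)]
\item In positive ranks, $s_\gR+1\geq\hull{\min(s_\gA,w)+1}$.
\item If $w(n)\geq1$ for all $n>N$, then for all $n>N$ we have
\[w(n)\geq\min_{0\leq b<n-N\leq m\leq n}\ \min\bigl\{s_\gA(m)+1,\ \max(s_\gR(m-b),1)+w(b)\bigr\}.\]
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:est}}

Put $\gJ=\gR\otimes_\gA\gA_{>0}$. This is a left $\gR$-module over $\gR$, and we write $W(x)$ for its fibre over $x$. As both algebras are reduced, the map of right $\gA$-modules $\gR_{>0}\to\gR$ is a cobase change of $\gA_{>0}\to\gA$. Applying $-\otimes_\gA\gA_{>0}$ gives
\begin{equation}\label{eq:J}
c(\gR_{>0}\otimes_\gR\gJ\to\gJ)\geq s_\gA.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:est} (i)]
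The composition $\gR_{>0}\otimes_\gR\gJ\to\gJ\to\gR_{>0}$ has $c\geq\min(s_\gA,w)$, by \eqref{eq:J}. It also factors through $\gR_{>0}\otimes_\gR\gR_{>0}$. The map $\gJ\to\gR_{>0}$ has $c=\infty$ in rank $0$ and $c=w$ in other ranks. So Lemma \ref{lem:mod} (i) and (C2) show that $s_\gR(n)+1$ is at least the minimum of $\min(s_\gA,w)(n)+1$ and the numbers
\[(s_\gR(a)+1)+(w(b)+1),\qquad a+b=n,\quad a,b\geq1.\]
The claim follows by induction on $n$.
\end{proof}

The $E_2$-structure enters only through the next lemma.

\begin{lem}\label{lem:null}
If $W(z)\neq\emptyset$ then $z\cdot-:W(y)\to W(zy)$ is null-homotopic.
\end{lem}

\begin{proof}
By additivity \cite[Theorem 5.1.2.2]{HA}, multiplication is a map
\[(\gA\otimes\gA\to\gR\otimes\gR)\lra(\gA\to\gR)\]
of arrows of $E_1$-algebras, restricting to the identity on each factor. The module $\gJ$ is functorial in such arrows. The map $(\gA\otimes\gA)_{>0}\to\gA\otimes\gA$ is the pushout product of $\gA_{>0}\to\gA$ with itself. So for the left-hand arrow this construction gives $(\gJ\to\gR)\pp(\gJ\to\gR)$, whose fibre over $(z,y)$ is the join $W(z)*W(y)$. Thus $z\cdot-$ factors as
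\[W(y)\lra W(1)*W(y)\xrightarrow{(z,1)\cdot-}W(z)*W(y)\lra W(zy).\]
Since $W(1)=\emptyset$, the middle map is the inclusion of $W(y)$ into its join with a non-empty space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est} (ii)]
Fix $n>N$, and an integer $d$ no greater than the right-hand side. We must show that $w(n)\geq d$, and may suppose that $d\geq2$. We will make the fibres of $\gJ$ in rank $n$ highly connected by attachments in low ranks, and then show that they were so already.

Let $B=\{b<n-N\mid w(b)\geq d-1\}$, and let $\gJ'$ be the pushout
\[\gJ\longleftarrow\coprod_{b\in B}\gR\otimes\gJ(b)\lra\coprod_{b\in B}\gR\otimes\gR(b)\]
of left modules over $\gR$. Write $W'(x)$ for its fibres, and $w'=c(\gJ'\to\gR)$. The map $\gJ\to\gJ'$ has $c\geq d-1$, so $w'\geq\min(w,d)$ by (C2). For $y$ of rank $b\in B$, the map $W(y)\to W'(y)$ has $c\geq d-1$, and it is null-homotopic by construction. It is thus both onto and trivial on homotopy groups (respectively reduced homology groups) in degrees $\leq d-2$. Hence $w'(b)\geq d$ for $b\in B$.

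We claim that $w'(m)\geq d$ for $n-N\leq m\leq n$, by induction on $m$. First,
\[s_\gR(m-b)+w'(b)\geq d\qquad\text{for all }0\leq b<m.\]
Indeed, if $b\in B$ or $b\geq n-N$ then $w'(b)\geq d$. For the remaining $b$ we have $w(b)\leq d-2$. Then $w'(b)\geq w(b)$, and $\max(s_\gR(m-b),1)+w(b)\geq d$ forces $s_\gR(m-b)+w(b)\geq d$. By Lemma \ref{lem:mod} (i), the composition
\[(\gR_{>0}\otimes_\gR\gJ')(m)\lra\gJ'(m)\lra\gR(m)\]
therefore has $c\geq d$. As $m\notin B$, its first map is a cobase change of $(\gR_{>0}\otimes_\gR\gJ)(m)\to\gJ(m)$, so has $c\geq s_\gA(m)\geq d-1$ by \eqref{eq:J}. The claim follows from (C2).

For a space $Z$, let $\tau Z$ be the $(d-2)$nd Postnikov truncation of $Z$ in the homotopical case, and of the free simplicial $\Bbbk$-module on $Z$ in the homological case. For non-empty $Y$, the fibre of $\tau Z\to\mathrm{Map}(Y,\tau Z)$ over a constant map is $\mathrm{Map}_*(\Sigma Y,\tau Z)$. So obstruction theory gives the first two of the following facts, and the third is immediate.
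\begin{enumerate}[(a)]
\item If $c(Y\to*)\geq d-1$, the space of extensions of a map $Y\to\tau Z$ along $Y\to*$ is empty or contractible.
\item If $c(Y\to*)\geq d$, every map $Y\to\tau Z$ is null-homotopic.
\item If $Z\neq\emptyset$ and $Z\to\tau Z$ is null-homotopic, then $c(Z\to*)\geq d$.
\end{enumerate}

Let $\tau\gJ(n)\to\gR(n)$ be obtained by applying $\tau$ fibrewise. We show that $\gJ(n)\to\tau\gJ(n)$ extends to $\gJ'(n)$, over $\gR(n)$. For each $b\in B$ this asks for a section of a fibration over $\gR(n-b)\times\gR(b)$, whose fibre over $(z,y)$ is the space of extensions of
\[W(y)\xrightarrow{z\cdot-}W(zy)\lra\tau W(zy)\]
along $W(y)\to*$. As $z$ has rank $n-b>N$, Lemma \ref{lem:null} shows that this fibre is non-empty. By (a) it is contractible, so a section exists.

For $x\in\gR(n)$ the map $W(x)\to\tau W(x)$ now factors through $W'(x)$. Since $w'(n)\geq d$, it is null-homotopic by (b). Since $W(x)\neq\emptyset$, (c) gives $w(n)\geq d$.
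\end{proof}

\subsection{Proof of Theorem \ref{thm:equiv}}

We first solve the recursion in the linear case.

\begin{cor}\label{cor:linear}
Suppose that $X$ lies in ranks $\leq r$, that $w_\gR(n)\geq1$ for $n>N$, and that $s_\gR(n)+1\geq n/\kappa$ for some $\kappa>0$ and all $n\geq1$. Then
\[w_\gR(n)\geq\frac{n-N}{\max(r,\,N+2\kappa)}.\]
\end{cor}

\begin{proof}
Write $\lambda$ for the denominator and use induction on $n$, the case $n\leq N$ being trivial. In Theorem \ref{thm:est} (ii) we have $s_\gA(m)+1\geq(n-N)/\lambda$ by Corollary \ref{cor:free}. We also have $\max(a/\kappa-1,1)\geq(a+N)/\lambda$ for all $a$. This is clear for $a\leq2\kappa$, and beyond that point the left-hand side has the greater slope. So the remaining terms are at least $(m-b+N)/\lambda+(b-N)/\lambda=m/\lambda\geq(n-N)/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
A function $g\geq1$ diverges if and only if $\hull g$ does, because a bound on $\sum g(n_i)$ then bounds both the number and the size of the $n_i$. It grows linearly if and only if $g(n)\geq n/\kappa$ for some $\kappa$ and all $n\geq1$, and this too passes to $\hull g$. Theorem \ref{thm:cells} (ii) gives $\hull{s_\gR+1}=\hull{e_\gR+1}$, so (ii) and (iii) are equivalent. Theorem \ref{thm:est} (i) and Corollary \ref{cor:free} show that (i) implies (ii).

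That (ii) implies (i) is Corollary \ref{cor:linear} in the linear case. For divergence, suppose inductively that $w_\gR(b)\geq d-1$ for all $b\geq b_0$. In Theorem \ref{thm:est} (ii), the terms $\max(s_\gR(m-b),1)+w_\gR(b)$ with $b\geq b_0$ are at least $d$. For large $n$ so are all other terms, as $s_\gR$ and $s_\gA$ diverge.

Finally put $u=c(\gM\otimes_\gR\gR_{>0}\to\gM)$ and $v=c(|R_\bullet(\gM)|\to\gM)$. By Theorem \ref{thm:res} the canonical resolution is the composition
\[\gM\otimes_\gR\gJ\lra\gM\otimes_\gR\gR_{>0}\lra\gM.\]
Lemma \ref{lem:mod} (i) gives $v\geq u*w_\gR$. Together with (C2) it also gives
\[u(n)\geq\min\Bigl\{v(n),\ \min_{1\leq b\leq n}\bigl(u(n-b)+w_\gR(b)+1\bigr)\Bigr\},\]
so $u\geq v*\hull{w_\gR+1}$, where the hull is $0$ in rank $0$. Convolution of non-negative functions preserves both divergence and linear growth.
\end{proof}

\subsection{Consequences}

In the situation of \cite[Proposition 7.1]{RW} we get the following, now also homotopically and for arbitrary spaces $\gR(n)$.

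\begin{cor}\label{cor:RW}
Let $\gR$ be a reduced $E_2$-algebra with each $\gR(n)$ path-connected, let $X=\{\sigma\}\subset\gR(1)$, and let $f\geq0$ be subadditive with $f(1)\leq1$. Consider, in ranks $n\geq2$, the conditions $w_\gR\geq f$, $e_\gR\geq f$ and $s_\gR\geq f$. The first two are equivalent, follow from the third, and imply that $s_\gR(n)\geq\min(f(n),n-1)$. If $f(2)\leq1$ then all three are equivalent.
\end{cor}

\begin{proof}
We have $w_\gR(1)=e^X_\gR(1)\geq1$, so the equivalence is Theorem \ref{thm:cells} (i). As $s_\gR(1)=0$ and $s_\gS(n)+1=n$, Theorem \ref{thm:est} with $N=0$ gives
\begin{equation}\label{eq:two}
s_\gR+1\geq\hull{\min(\mathrm{id},w_\gR+1)},\qquad w_\gR\geq\hull{\max(s_\gR,1)}.
\end{equation}
The two implications follow, because $f$ is subadditive and $f(j)\leq j$. If $f(2)\leq1$ then $f(n)\leq n-1$ for $n\geq2$.
\end{proof}

\begin{rem}
The restriction $f(2)\leq1$ does not appear in the July 2022 version of \cite[Proposition 7.1]{RW}, but it cannot be omitted. For $\gR=\gS$ and $f(n)=n$ we have $w_\gS(n)=\infty$, whereas $s_\gS(n)=n-1$.
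\end{rem}

\begin{example}
Ranges met in practice often have an offset, such as $w_\gR(n)\geq(n-a)/2$ for $X=\{\sigma\}$ and some $a\geq2$. This function is not subadditive, and it allows cancellation to fail in low ranks. It gives $w_\gR(n)+1\geq n/a$, so Theorems \ref{thm:est} and \ref{thm:cells} show that $s_\gR(n)$ and $e_\gR(n)$ are at least $n/a-1$.
\end{example}

\begin{example}
The standard connectivity estimate of \cite{GKRW} corresponds to $\kappa=1$ in Corollary \ref{cor:linear}. With $N=0$ and $r=1$ we get $w_\gR(n)\geq n/2$, which is Hepworth's range. With $k=\infty$, $\gR=\coprod_n B\Sigma_n$ and $X=\gR(2)$, the spaces of destabilisations are the matching complexes, and we recover the bound $w_\gR(n)\geq(n-1)/3$ of \cite{BLVZ}.
\end{example}

\section{Sharpness of the estimates}

In this section $k=2$, and $c$ is either homotopical or homological with $\Bbbk=\bZ$.

\begin{thm}\label{thm:sharp}\mbox{}
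\begin{enumerate}[(i)]
\item Let $f:\bN\to\bN$ satisfy $f(0)=0$ and $f(n+1)\leq f(n)+1$. Among reduced $E_2$-algebras with $X=\{\sigma\}\subset\gR(1)$ and $w_\gR\geq f$, the least value of $s_\gR(n)+1$ is $\min\{n,\hull{f+1}(n)\}$, for each $n\geq1$.
\item Let $\rho:\bN_{>0}\to\bN_{>0}$ be subadditive with $\rho(1)=1$, and put $h=\max(\rho-1,1)$. Among the algebras of Corollary \ref{cor:RW} with $s_\gR+1\geq\rho$, the least value of $w_\gR(n)$ is $\hull h(n)$, for each $n\geq1$.
\item Let $N\geq1$, $\gR=\gS$ and $X=\gS(N+1)$. If $n=q(N+2)+j$ with $0\leq j\leq N$, then $w_\gR(n)=q$.
\end{enumerate}
\end{thm}

Part (iii), together with part (ii) for $\rho(n)=n$, shows that the threshold $N+q(N+2)$ given by Corollary \ref{cor:linear} for $\kappa=1$ cannot be lowered for any $N$ or $q$. We prove (iii) in Appendix \ref{sec:TL}.

\begin{proof}[Proof of (i)]
Put $g=\hull{f+1}$. Enlarging one part of a partition shows that $g(n)\leq g(n-1)+1$ for $n\geq2$. So the lower bound follows from Theorem \ref{thm:est} (i). The value $n$ is attained by $\gS$. It remains to find an algebra $\gK$ with $w_\gK\geq f$ and $s_\gK(n)+1\leq g(n)$ for $n\geq2$.

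Let $\gK(n)=\prod_{a=1}^nK(\bZ,f(a))$. This is an increasing sequence of simplicial abelian groups, and addition makes $\gK$ a graded commutative monoid. The element $\sigma=0\in\gK(1)$ generates a copy of $\bN$. Over $\bN$, the map $\epsilon_\gK(a)$ is the inclusion $\gK(a-1)\to\gK(a)$, which has $c\geq f(a)$. The space of destabilisations of $n\in\bN$ is the $(n-1)$-skeleton of the contractible semi-simplicial set with one simplex in each degree, so $w_\bN(n)\geq n$. By Lemma \ref{lem:mod} (i), $w_\gK\geq f*w_\bN\geq f$.

Let $\Lambda=C_*(\gK;\bF_2)$ and $\bar\Lambda=\Lambda/\sigma\Lambda$. For $a\geq1$ the homology of $\bar\Lambda(a)=C_*(\gK(a),\gK(a-1);\bF_2)$ begins in degree exactly $f(a)$. Products of elements of positive rank vanish in $\bar\Lambda$, since $\gK(a)+\gK(b)\subset\gK(\max(a,b))$. By the bar complex, $\Tor^{\bar\Lambda}(\bF_2,\bF_2)$ in rank $n$ begins in degree exactly $g(n)$. As $\sigma$ acts injectively on $\Lambda$, the homology of $\bar\Lambda\otimes^\bL_\Lambda\bF_2$ is a copy of $\bF_2$ in each of the bidegrees $(0,0)$ and $(1,1)$. Applying $\bF_2\otimes^\bL_{\bar\Lambda}-$ gives an exact sequence
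\[\Tor^\Lambda_{n,d}(\bF_2,\bF_2)\lra\Tor^{\bar\Lambda}_{n,d}(\bF_2,\bF_2)\lra\Tor^{\bar\Lambda}_{n-1,d-2}(\bF_2,\bF_2).\]
For $n\geq2$ and $d=g(n)$ the last group vanishes and the middle one does not. So the first is non-zero. It is the $(d-1)$st relative homology group of the map defining $s_\gK(n)$, whence $s_\gK(n)\leq g(n)-1$.
\end{proof}

\begin{proof}[Proof of (ii)]
The lower bound is \eqref{eq:two}. Form $\gR$ from $\gS$ by attaching one $E_2$-algebra $(n,h(n))$-cell along a constant map, for each $n\geq1$. Each $\gR(n)$ is path-connected, and $s_\gR+1\geq\rho$ by Theorem \ref{thm:cells} (ii). The chains $C_*(\gR;\bF_2)$ form the free $E_2$-algebra on $\sigma$ and classes $y_n$ of bidegree $(n,h(n))$. Map it to the polynomial algebra $\bF_2[y_1,y_2,\dots]$ by sending $\sigma$ to $0$. This map is onto in homology. It factors through $C_*(\gR)\otimes^\bL_{C_*(\gS)}\bF_2$, the relative chains of the canonical resolution. There is a monomial of bidegree $(n,\hull h(n))$, so $w_\gR(n)\leq\hull h(n)$.
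\end{proof}

\appendix

\section{A calculation with Temperley--Lieb algebras}\label{sec:TL}

Here we prove Theorem \ref{thm:sharp} (iii). Tensor products are underived unless marked. Put $\ell=N+2\geq3$, $r=\ell-1$, $\zeta=e^{\pi i/\ell}$, $[j]=\sin(j\pi/\ell)/\sin(\pi/\ell)$ and $\delta=[2]=\zeta+\zeta^{-1}\neq0$.

The complex Temperley--Lieb algebra $\TL_n$ has generators $u_1,\dots,u_{n-1}$ and relations $u_i^2=\delta u_i$, $u_iu_{i\pm1}u_i=u_i$, and $u_iu_j=u_ju_i$ for $|i-j|>1$. It has a basis of planar diagrams, and is augmented by $u_i\mapsto0$. Sending the $i$th elementary braid to $1-\zeta u_i$ gives a surjection of augmented algebras $\bC\beta_n\to\TL_n$. For $n\leq r$ the numbers $[1],\dots,[n]$ are non-zero, so there is a Jones--Wenzl idempotent $z_n\in\TL_n$, with augmentation $1$ and $z_nu_i=u_iz_n=0$ \cite{We}. For these $n$ the trivial module $\bC\cong z_n\TL_n$ is projective.

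We use a form of Sroka's cellular Davis complex \cite{Sr}. For $m\leq n$ put
\[D(m,n)_q=\bigoplus_Fu_F\TL_n,\qquad u_F=\prod_{i\in F}u_i,\]
where $F$ runs over the sets of $q$ pairwise non-adjacent elements of $\{1,\dots,m-1\}$. The differential is the alternating sum of the inclusions. Each summand is projective, as $\delta^{-q}u_F$ is idempotent. It is spanned by the diagrams joining the left endpoints $i$ and $i+1$ for all $i\in F$. So as a complex of vector spaces $D(m,n)$ is a sum, over diagrams, of augmented chain complexes of (possibly empty) simplices. It is therefore a projective resolution of $\TL_n/\sum_{i<m}u_i\TL_n$.

Our coefficients are the path representations (cf.\ \cite{GHJ}). Let $E=\bC^{\ell-1}$, with idempotents $(i)$ indexed by the vertices $1,\dots,\ell-1$ of a path graph. Let $V$ be the $E$-bimodule spanned by the oriented edges. Then $L_n=V^{\otimes_En}$ is spanned by the walks of length $n$. Define bimodule maps $\omega:E\to L_2$ and $\gamma:L_2\to E$ by
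\[\omega(i)=\sum_{j}(i,j,i),\qquad \gamma(i,j,i)=\tfrac{[j]}{[i]}(i),\qquad\gamma(i,j,i')=0\ \text{ if }i'\neq i,\]
the sum being over the neighbours of $i$. Since $[i-1]+[i+1]=\delta[i]$ and $[0]=[\ell]=0$, we have $\gamma\omega=\delta$. The maps $(\gamma\otimes1)(1\otimes\omega)$ and $(1\otimes\gamma)(\omega\otimes1)$ multiply $(i,j)$ by $[j]/[i]$ and by $[i]/[j]$, so are mutually inverse. Hence letting $u_i$ act by $\omega\gamma$ on the $i$th and $(i+1)$st factors makes $L_n$ a $\TL_n$-module.

\begin{lem}\label{lem:TL}
We have $z_rL_r=0$. If $n=q\ell+j$ with $0\leq j\leq\ell-2$, then the natural map $\theta:H_q(\beta_n;L_n)\to\Tor_q^{\TL_n}(\bC,L_n)$ is non-zero.
\end{lem}

\begin{proof}
Let $\Pi$ be the tensor algebra over $E$ on $V\oplus E\eta$, with $V$ in bidegree $(1,0)$, with $\eta$ in bidegree $(2,1)$ and commuting with $E$, and with $d\eta=\omega(1)$. This is the derived preprojective algebra of type $A_{\ell-1}$. The periodicity of its homology is known (see \cite{BBK,Her}), and we include a proof of what we need.

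Replacing each $\eta$ by $\omega(1)$ identifies $\Pi(n)$ with $\bigoplus_Fu_FL_n=D(n,n)\otimes_{\TL_n}L_n$. Thus $H_*(\Pi(n))=\Tor_*^{\TL_n}(\bC,L_n)$. The product of $\Pi$ is induced by concatenation of walks and by the juxtaposition maps $D(n,n)\otimes D(n',n')\to D(n+n',n+n')$. So it gives the external product on $\Tor$, and by naturality the maps $\theta$ are multiplicative. They are onto in degrees $0$ and $1$, by the five-term exact sequence for the surjection $\bC\beta_n\to\TL_n$.

Sorting words by their first letter gives, for $n\geq1$, exact sequences
\begin{equation}\label{eq:ses}
0\lra V\otimes_E\Pi(n-1)\lra\Pi(n)\lra\Sigma\Pi(n-2)\lra0
\end{equation}
compatible with right multiplication, where $\Pi(-1)=0$. Let $\chi_n$ be the matrix of Euler characteristics of the complex of $E$-bimodules $\Pi(n)$. Then $\chi_n=\chi_1\chi_{n-1}-\chi_{n-2}$. The matrix $\chi_1$ is the adjacency matrix of the path, with distinct eigenvalues $2\cos(m\pi/\ell)$ for $1\leq m\leq\ell-1$. So $\chi_n$ is diagonalisable with eigenvalues $\sin((n+1)m\pi/\ell)/\sin(m\pi/\ell)$, and vanishes precisely when $\ell$ divides $n+1$.

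For $n\leq r$ the trivial module is projective, so $H_*(\Pi(n))=z_nL_n$ lies in degree $0$. As $\chi_r=0$, the complex $\Pi(r)$ is acyclic and $z_rL_r=0$. By \eqref{eq:ses}, $H_*(\Pi(\ell))$ then lies in degree $1$. The multiplication map
\[\Pi(n)\otimes_E\Pi(\ell)\lra\Pi(n+\ell)\]
is a quasi-isomorphism for $n=-1$ and $n=0$, and hence for all $n\geq-1$ by \eqref{eq:ses} and the five lemma. So multiplication gives an isomorphism
\[H_0(\Pi(j))\otimes_EH_1(\Pi(\ell))^{\otimes_Eq}\cong H_*(\Pi(q\ell+j)).\]
This group lies in degree $q$ and in the image of $\theta$. It is non-zero as $\chi_{q\ell+j}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (iii)]
Corollaries \ref{cor:free} and \ref{cor:linear} give $w_\gR(n)\geq\lceil(n-N)/\ell\rceil=q$.

The semi-simplicial form of the canonical resolution has $(p-1)$-simplices $\gS\times\gS(r)^p$. The subgroups $\beta_{n-pr}\times\beta_r^p$ inject into $\beta_n$, so $W(\sigma^n)$ is the realisation of a semi-simplicial $\beta_n$-set. Its chain complex $C_*$ has
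\[C_{p-1}=\bC\otimes_{\bC[\beta_m\times\beta_r^p]}\bC\beta_n,\qquad p\geq1,\quad m=n-pr\geq0.\]
Put $\bar C_*=C_*\otimes_{\bC\beta_n}\TL_n$. Given $p$, let $z\in\TL_n$ be the product of the copies of $z_r$ on the last $p$ blocks of $r$ strands. Multiplication by $z$ takes coinvariants for these blocks, so
\[\bar C_{p-1}\cong z\cdot\Bigl(\TL_n\Big/\sum_{i<m}u_i\TL_n\Bigr).\]
As $z$ commutes with $u_i$ for $i<m$, this module has the projective resolution $z\,D(m,n)$. Tensoring it with $L_n$ gives $\bigoplus_Fu_FzL_n$, which is zero by Lemma \ref{lem:TL}. Hence $\bar C_*\otimes^\bL_{\TL_n}L_n\simeq0$. The augmentation $C_*\to\bC$ factors through $\bar C_*$, so the composition
\[H_q(C_*\otimes^\bL_{\bC\beta_n}L_n)\lra H_q(\beta_n;L_n)\xrightarrow{\ \theta\ }\Tor_q^{\TL_n}(\bC,L_n)\]
is zero. If $w_\gR(n)\geq q+1$, then the cone of $C_*\to\bC$ has no homology in degrees $\leq q$, so the first map is onto. Then $\theta=0$, contradicting Lemma \ref{lem:TL}.
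\end{proof}

\end{document}
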